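\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\begin{document}
\title{A short proof of the upper bound on block sensitivity and certificate complexity in terms of sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sensitivity is a lower bound on the certificate complexity of a Boolean function. In the opposite direction, Ambainis, Gao, Mao, Sun and Zuo~\cite{AGMSZ} proved that $C_1(f)\leq 2^{s_0(f)-1}s_1(f)-(s_0(f)-1)$, and hence that $bs(f)\leq C(f)\leq 2^{s(f)-1}s(f)$.

We give a short, self-contained proof of this inequality, including its additive term, by greedily halving the subcube of a certificate. It uses no isoperimetric inequality, not even Simon's lemma. For $s_0(f)\geq 2$ it gives $C_1(f)\leq 2^{s_0(f)-1}(s_1(f)-\frac12)$, which also sharpens the bound $2^{s_0(f)-1}(s_1(f)-\frac13)$ of Ambainis, Pr\=usis and Vihrovs~\cite{APV}.
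\end{abstract}

\section{Introduction}

The sensitivity, block sensitivity and certificate complexity of a Boolean function satisfy $s(f)\leq bs(f)\leq C(f)$, and the size of the gaps between them is a classical question of decision tree complexity~\cite{BW02}. For a long time only exponential upper bounds in terms of $s(f)$ were available~\cite{Sim,KK,AGMSZ}. Huang's proof of the sensitivity conjecture~\cite{Huang} now gives $C(f)=O(s(f)^5)$. As for separations, Pabbaraju~\cite{Pab} constructs functions with $C(f)=\Omega(s(f)^3)$, and a recent preprint~\cite{OAI} announces a superquadratic gap between $bs(f)$ and $s(f)$.

This paper concerns the main theorem of Ambainis, Gao, Mao, Sun and Zuo, in its strongest form \cite[Theorem~3]{AGMSZ} (see also~\cite{ABGMSZ}). The polynomial bound does not subsume it, since the theorem is linear in one of the two one-sided sensitivities when the other is fixed.

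\begin{Theorem}[\cite{AGMSZ}]\label{thm:C}
Every Boolean function $f$ satisfies
\[
C_1(f)\leq 2^{s_0(f)-1}s_1(f)-(s_0(f)-1),\quad
C_0(f)\leq 2^{s_1(f)-1}s_0(f)-(s_1(f)-1).
\]
\end{Theorem}

\begin{Corollary}
$bs(f)\leq C(f)\leq 2^{s(f)-1}s(f)$.
\end{Corollary}

The earlier proofs that we know all estimate the density of $0$-inputs in the subcubes adjacent to a $1$-certificate. Simon's lemma~\cite{Sim} shows that each density is at least $2^{1-s_0(f)}$, and averaging then gives the weaker bound $C_1(f)\leq 2^{s_0(f)-1}s_1(f)$. Most of the effort goes into getting below this value. In~\cite{AGMSZ}, this takes a count of three kinds of sensitive edges, the edge-isoperimetric inequality and a convexity estimate for $x\log_2x$. Ambainis, Pr\=usis and Vihrovs~\cite{APV} reach $2^{s_0(f)-1}(s_1(f)-\frac13)$ for $s_0(f)\geq2$, using a gap version of Simon's lemma~\cite{AV}, a lemma on neighbourhoods of unions of subcubes, and a case analysis. He, Li and Sun~\cite{HLS} use the same gap theorem in a longer argument that gives $(\frac89+o(1))2^{s_0(f)-1}s_1(f)$ as $s_0(f)\to\infty$.

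Our proof estimates no densities and uses no lemmas. We halve the subcube of a certificate greedily, and then look at the sensitivity of a single input next to the last cut. This proves Theorem~\ref{thm:C} and also replaces the $\frac13$ of~\cite{APV} by $\frac12$. If only the weaker bound is wanted, one direct count can replace both Simon's lemma and the averaging (Remark~\ref{rem:count}).

For completeness, we also derive the second result of~\cite{AGMSZ}.

\begin{Theorem}[\cite{AGMSZ}]\label{thm:bs}
Every Boolean function $f$ satisfies
\[
bs(f)\leq \min\{2^{s_0(f)},2^{s_1(f)}\}\,s_0(f)s_1(f).
\]
\end{Theorem}

Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:C} and~\ref{sec:bs} contain the proofs of Theorems~\ref{thm:C} and~\ref{thm:bs}, and Section~\ref{sec:con} discusses tightness.

\section{Preliminaries}\label{sec:prelim}

Let $f:\{0,1\}^n\to\{0,1\}$. A \emph{$b$-input} is an $x$ with $f(x)=b$. We write $x^i$ for $x$ with coordinate $i$ flipped, $x^{i,j}$ for $(x^i)^j$, and $R^i$ for $\{x^i : x\in R\}$. A \emph{subcube} is a set of inputs obtained by fixing the values of some coordinates; the other coordinates are \emph{free}.

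\begin{Definition}
An input $x$ is \emph{sensitive} to $i$ if $f(x^i)\neq f(x)$. The \emph{sensitivity} $s(f,x)$ is the number of such $i$.
\end{Definition}

\begin{Definition}
The \emph{block sensitivity} $bs(f,x)$ is the largest number of disjoint sets of coordinates such that flipping any one of these sets in $x$ changes the value of $f$.
\end{Definition}

\begin{Definition}
A \emph{certificate} for $x$ is a subcube that contains $x$ and on which $f$ is constant. Its \emph{length} is the number of coordinates it fixes. The \emph{certificate complexity} $C(f,x)$ is the length of a shortest certificate for $x$.
\end{Definition}

For $M\in\{s,bs,C\}$, let $M(f)$ be the maximum of $M(f,x)$ over all inputs, and $M_b(f)$ the maximum over $b$-inputs ($0$ if there are none). A certificate fixes a coordinate in every sensitive block, so $bs_b(f)\leq C_b(f)$.

Both theorems are trivial for constant functions. From now on $f$ is non-constant, and we omit it from the notation; thus $s_0,s_1\geq1$. Replacing $f$ by $1-f$ exchanges the subscripts $0$ and $1$, so it suffices to bound $C_1$ and $bs_0$.

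\section{Upper bound for certificate complexity}\label{sec:C}

The argument gives a little more than Theorem~\ref{thm:C}.

\begin{Theorem}\label{thm:half}
$C_1\leq\max\left\{s_1,\ 2^{s_0-1}\left(s_1-\frac12\right)\right\}$.
\end{Theorem}

\begin{proof}
Let $Q$ be a shortest certificate for a $1$-input. Say that it fixes the coordinates $1,\ldots,m$, and assume $m>s_1$. Call an index $i\in[m]$ \emph{alive} in a subcube $R\subseteq Q$ if $R^i$ contains a $0$-input. All $m$ indices are alive in $Q$, since otherwise some $Q\cup Q^i$ would be a shorter certificate. In a single point, at most $s_1$ indices are alive.

\medskip\noindent{\bf Halving.}
Start with $R=Q$ and give every index weight $1$. While more than $s_1$ indices are alive in $R$, cut $R$ in half along any free coordinate. Say that an index \emph{belongs} to a half if it is alive in that half only. Replace $R$ by the half to which more weight belongs (either one, in a tie). Double the weights of the indices that belong to it, and discard the indices that belong to the other half. The total weight never decreases. So we end with a subcube $R$ in which at most $s_1$ indices are alive, and their total weight is at least $m$.

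\medskip\noindent{\bf No weight exceeds $2^{s_0-1}$.}
Let $i$ be alive in the final $R$. Its weight is $2^{|D_i|}$, where $D_i\subseteq[n]\setminus[m]$ is the set of coordinates whose cuts doubled it. Consider any $0$-input $x^i$ with $x\in R$. It is sensitive to $i$, because $f(x)=1$. It is also sensitive to each $d\in D_i$, because $x^d$ lies in the half rejected at that cut, where $i$ was not alive. Hence $|D_i|\leq s_0-1$.

\medskip\noindent{\bf At most $s_1-1$ weights equal $2^{s_0-1}$.}
The last cut, along $\ell$ say, discarded some index $j$. So there is an $x\in R$ with
\[
f(x^j)=1,\qquad f(x^{j,\ell})=0.
\]
Let $i$ be alive in $R$ with $|D_i|=s_0-1$. The $0$-inputs in $R^i$ are sensitive to the $s_0$ coordinates in $D_i\cup\{i\}$, and therefore to no others. They are not sensitive to the free coordinates of $R$, so $f=0$ on all of $R^i$. They are not sensitive to $j$ either, so $f(x^{j,i})=0$. Thus the $1$-input $x^j$ is sensitive to every such $i$, as well as to $\ell$, and there are at most $s_1-1$ such $i$.

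\medskip
There are at most $s_1$ weights in all, and they are powers of $2$. Therefore
\[
m\leq (s_1-1)2^{s_0-1}+2^{s_0-2}=2^{s_0-1}\left(s_1-\tfrac12\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $s_0=1$, Theorem~\ref{thm:half} says that $C_1\leq s_1$, as required. If $s_0\geq2$, the maximum equals $2^{s_0-1}s_1-2^{s_0-2}$, and $2^{s_0-2}\geq s_0-1$.
\end{proof}

\begin{Remark}
The ingredients of the proof have earlier sources. Looking at the neighbours $Q^i$ of a shortest certificate comes from~\cite{AGMSZ}. Asking whether a set meets one half of a cube or both is the step of the usual inductive proof of Simon's lemma. Doubling weights and keeping the heavier side is the potential method of Erd\H{o}s and Selfridge~\cite{ES}. The observation that fully sensitive inputs $x^i$ use up the sensitivity of $x^j$ appears in Case~2 of the proof of \cite[Theorem~1]{APV}. What we add is to run one halving process for all $m$ neighbours together, and to stop it as soon as at most $s_1$ of them remain. That observation is then needed at only one input, which the last cut supplies.
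\end{Remark}

\begin{Remark}\label{rem:count}
The weaker bound $m\leq2^{s_0-1}s_1$ follows from the first two steps of the proof. It can also be counted directly. Given $z\in Q^i$ with $i\in[m]$, let $x^i$ be a $0$-input of $Q^i$ nearest to $z$. Then $x^i$ is sensitive to every coordinate in which it differs from $z$, since flipping such a coordinate moves it closer to $z$ within $Q^i$. So each of the $m|Q|$ points of $Q^1\cup\dots\cup Q^m$ is obtained by choosing $x\in Q$, flipping one of its at most $s_1$ sensitive coordinates $i$, and then flipping a subset of the at most $s_0-1$ other sensitive coordinates of $x^i$. Hence $m|Q|\leq|Q|\cdot s_1\cdot2^{s_0-1}$.
\end{Remark}

\section{Upper bound for block sensitivity}\label{sec:bs}

To pass from Theorem~\ref{thm:C} to Theorem~\ref{thm:bs} we need the following inequality from~\cite{AGMSZ}. Kenyon and Kutin~\cite{KK} had proved it with $2C_1$ in place of $2C_1-1$, and Ambainis and Pr\=usis~\cite{AP} later improved the constant. The proof below condenses the one in~\cite{AGMSZ}: a greedy choice replaces Tur\'an's theorem, and a maximal $0$-input replaces an induction.

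\begin{Lemma}\label{lem:bs}
$bs_0\leq(2C_1-1)s_0$.
\end{Lemma}

\begin{proof}
Identify inputs with subsets of $[n]$. After negating variables, we may assume that $f(\emptyset)=0$ and that $B_1,\ldots,B_k$ are disjoint $1$-inputs, where $k=bs_0$. Let $P_i$ be the set of coordinates fixed by a shortest certificate for $B_i$. Since $f(\emptyset)=0$, the set $P_i$ meets $B_i$, so it meets at most $C_1-1$ other blocks.

Join distinct $i,j\in[k]$ by an edge if $P_i$ meets $B_j$ or $P_j$ meets $B_i$. Any $t\geq1$ vertices span at most $t(C_1-1)$ edges, so one of them has at most $2C_1-2$ neighbours among the others. Repeatedly choosing such a vertex, and deleting it together with its neighbours, gives an independent set $I$ with $|I|\geq k/(2C_1-1)$.

Let $Y$ be a maximal $0$-input among the subsets of $\bigcup_{i\in I}B_i$. If $B_i\subseteq Y$ for some $i\in I$, then $Y\cap P_i=B_i\cap P_i$, which would force $f(Y)=1$. So $Y$ misses a coordinate of each $B_i$ with $i\in I$, and by maximality it is sensitive to all these coordinates. Hence $|I|\leq s_0$.
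\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bs}]
Theorem~\ref{thm:C} and Lemma~\ref{lem:bs} give
\[
bs_0\leq C_0\leq 2^{s_1-1}s_0\leq 2^{s_1}s_0s_1,
\qquad
bs_0\leq 2C_1s_0\leq 2^{s_0}s_0s_1 .
\]
By symmetry, $bs_1$ obeys the same two bounds.
\end{proof}

\section{Conclusions}\label{sec:con}

One greedy halving process proves the bound of~\cite{AGMSZ} in full and sharpens its refinement in~\cite{APV}. Theorem~\ref{thm:half} is attained in some small cases. The AND function has $s_0=1$ and $C_1=s_1$. The not-all-equal function on three bits has $(s_0,s_1,C_1)=(3,1,2)$, and the negation of the four-bit sortedness function in~\cite{APV} has $(s_0,s_1,C_1)=(2,2,3)$. It is not tight when both sensitivities are large~\cite{HLS,Huang}. For $s_0=2$ it gives $C_1\leq2s_1-1$, whereas the conjecture in~\cite{APV} is $C_1\leq\frac32s_1$. Our process cuts along arbitrary coordinates and gains only from the last cut. Can a careful choice of the cuts prove this conjecture?

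\end{document}
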